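\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\pp}{{\mathbf P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\dd}{{\rm d}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spn}{span}

\begin{document}

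\title[The whole chiral ring]{The whole chiral ring of Calabi-Yau hypersurfaces and complete intersections in toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

The topological B-model attaches to a Calabi-Yau variety $X$ the chiral ring
$\oplus_{p,q}H^p(X,\wedge^q\cT_X)$. Its structure constants are the Yukawa couplings, which mirror symmetry relates to counts of rational curves on the mirror (see \cite{ck}). Since toric varieties are the main source of mirror pairs \cite{ba}, one would like to read this ring off a fan and a system of equations.

The couplings of polynomial classes are toric residues (see \cite{bmat}). For a semiample anticanonical regular hypersurface, Mavlyutov \cite{m1} constructed further classes, attached to the edges of the reflexive polytope, and computed their products. His Theorems~7.1 and~7.3 determine $\oplus_pH^p(X,\wedge^p\cT_X)$ for threefolds, but reach only a part of this ring in higher dimensions. The missing classes were found in \cite{m2}, together with the cup product on $H^*(X)$, which is a different multiplication. Borisov and Mavlyutov \cite{bm} and Borisov \cite{bo} wrote the underlying space as a sum over pairs of dual faces, and vertex algebras give a product on its stringy version. We do not know of an earlier formula for the chiral product of classes attached to arbitrary faces.

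In this paper we compute the whole chiral ring, in all bidegrees and all dimensions. The result holds for every quasismooth Calabi-Yau complete intersection of nef divisors in a complete simplicial toric variety. The divisors need not be Cartier, and $X$ need not be regular (transversal to the orbits). For hypersurfaces in projective toric varieties the nef condition is not needed either. The ring is spanned by classes $\gamma_C(\phi,A)$, where $C$ is a face of a certain cone, $\phi$ is a piecewise polynomial function on $C$, and $A$ is a polynomial supported on the dual face. We find all linear relations among them and prove that
$$\tr\prod_{a=1}^3\gamma_{C_a}(\phi_a,A_a)=\sum_{\cP}I_\cP(\phi_1,\phi_2,\phi_3)\,
\res_C\bigl(z^{-\delta}A_1^{Q_1}A_2^{Q_2}A_3^{Q_3}W^{P_1}\cdots W^{P_\ell}\bigr).$$
The sum is over presentations of the face $C$ generated by $C_1,C_2,C_3$ as the cone over a Cayley polytope with parts $Q_a$ and $P_j$. The number $I_\cP$ is an explicit sum over mixed cells, $\res_C$ is a toric residue, and the $W^{P_j}$ are pieces of the equations of $X$.

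The paper is arranged as follows. Section~\ref{s:lg} introduces the toric Landau-Ginzburg models in which all calculations take place, and their trace. In Section~\ref{s:gen} we construct the classes $\gamma_C(\phi,A)$, represent them by Dolbeault cocycles, and prove that they span.

Section~\ref{s:cay} defines the numbers $I_\cP$ and obtains them from an integral by localization. In Section~\ref{s:tri} we reduce a triple product to this integral and a residue.

Section~\ref{s:cy} returns to Calabi-Yau varieties and contains the main result, Theorem~\ref{t:main}. We recover the constants of \cite{m1} and show that new kinds of products begin in dimension four. The first of them is an exception to a vanishing statement in \cite{m1} (Remark~\ref{r:ex}).

{\it Acknowledgments.} The complex of Lemma~\ref{l:bm} is a form of the one in \cite{bm}, and the idea of splitting it by the decomposition theorem for fans is from \cite{bo}. We handle the trace as in \cite{lls} and \cite{dl}. The localization argument is modelled on the usual proof of the fixed point formula \cite{ab}. For Cayley polytopes and mixed cells see \cite{hrs}.

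\section{Toric Landau-Ginzburg models}\label{s:lg}

Here we fix notation and define the ring to be computed.

Let $\bar M$ and $\bar N$ be dual lattices of rank $n$, and let $T$ be the torus with characters $z^u$, $u\in\bar M$. Let $Y$ be the toric variety of a simplicial fan $\Phi$ in $\bar N_\RR$, with minimal generators $v_i$ and invariant divisors $D_i$. We assume that the support of $\Phi$ is an $n$-dimensional convex cone $K^\vee$, and that some $\delta\in\bar M$ has $\langle\delta,v_i\rangle=1$ for all $i$. If $K$ is the dual cone, then $Y$ is proper over $\Spec\CC[K]$. It is covered by charts $\CC^n/G$ with $G\subset SL_n$ finite. Forms, polyvector fields, smoothness and critical points are understood in these charts.

For a face $C$ of $K^\vee$, let $V_C$ be its complex span, and fix a generator $\xi_C$ of the top exterior power of $\bar N\cap V_C$, with $\xi_0=1$. The dual face is $C^*=K\cap C^\perp$, and $\CC[C^*]^\circ\subset\CC[C^*]$ is the ideal spanned by the lattice points of its relative interior. If $\sigma\in\Phi$ is a maximal cone in $C$, then $m_{\sigma,k}\in V_C^*$ is the basis dual to the generators $v_k\in\sigma$, and $\mult(\sigma)$ is the multiplicity of $\sigma$. We put $m_{\sigma,i}=0$ for $v_i\notin\sigma$.

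We view $v\in\bar N_\CC$ as the vector field $z^u\mapsto\langle u,v\rangle z^u$, and $m\in\bar M$ as the form $\dd\log z^m$. All products are graded commutative, with vectors and $1$-forms odd, and wedge signs are omitted. A dot denotes the module structure in which $m$ acts on polyvector fields by contraction and $(0,1)$-forms act by multiplication.

\begin{defn}
A {\it model} is a variety $Y$ as above, with a linear function $\deg:\bar M\to\ZZ$ positive on $K\setminus\{0\}$ and a polynomial $W\in\CC[K]$ homogeneous of degree $1$. It is {\it compact} if the critical locus of $W$ in $Y$ is compact. Its chiral ring $\cH$ is the hypercohomology of $(\wedge^*\cT_Y,\dd W\cdot)$. The ring is bigraded: a $p'$-cochain of degree $k$ with values in $\wedge^{q'}\cT_Y$ has bidegree $(p,q)=(p'+k,q'+k)$.
\end{defn}

The field $z^{-\delta}\xi_{K^\vee}$ has neither zeros nor poles, so we have an isomorphism of complexes
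\begin{equation}\label{e:iso}
(\Omega_Y^*,\dd W\wedge)\cong(\wedge^*\cT_Y,\dd W\cdot),\qquad\alpha\mapsto\alpha\cdot z^{-\delta}\xi_{K^\vee}.
\end{equation}
Cohomological degree $k$ on the left corresponds to $p-q=k-n$.

Suppose the model is compact. The cohomology sheaves of the complex are coherent and supported on the critical locus. Hence $\cH$ is finite dimensional and, by GAGA, it is computed by polyvector valued $(0,*)$-forms with the differential $\db_W=\db+\dd W\cdot$, with or without compact supports.

Take a basis $n_j$ of $\bar N$, and write the dual coordinates on $T$ as $\exp(-t_j+\sqrt{-1}\,\vartheta_j)$. If the top component of a compactly supported form $c$ is $g\prod_j(\db t_j\,n_j)$, set
\begin{equation}\label{e:tr}
\int_Tc=\int g\prod_j\frac{\dd t_j\,\dd\vartheta_j}{2\pi},\qquad \tr(c)=\int_Tz^{2\delta}c.
\end{equation}
This is independent of the basis. Up to a constant, $\tr(c)$ is $\int_Y(c\lrcorner\,\Omega)\wedge\Omega$ for the holomorphic volume form $\Omega$, so $\tr$ descends to $\cH$.

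\begin{lem}\label{l:dual}
For a compact model, the pairing $\tr(c\,c')$ on $\cH$ is nondegenerate. It pairs opposite values of $p-q$.
\end{lem}

\begin{proof}
This is Serre's argument (see \cite{dl} for manifolds). The Dolbeault complex is a complex of Fr\'echet spaces with finite dimensional cohomology, so its differentials have closed range. Therefore the topological dual complex computes $\cH^*$. The pairing identifies this dual with the complex of compactly supported polyvector valued currents. Currents and smooth forms give fine resolutions of the same complex of sheaves, so the resulting map $\cH\to\cH^*$ is an isomorphism. The second claim holds because the top component has $p-q=0$.
\end{proof}

To evaluate $\tr$ on an arbitrary cocycle $c$, take a compactly supported function $\chi$ equal to $1$ near the critical locus, and a smooth $(1,0)$-field $\nu$ off that locus with $\nu(W)=1$. Then $c$ is cohomologous to the compactly supported cocycle $cU$, where
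\begin{equation}\label{e:unit}
U=1-\db_W\bigl((1-\chi)\nu(1+\db\nu)^{-1}\bigr)=\chi+\db\chi\,\nu(1+\db\nu)^{-1}.
\end{equation}
In the same way, a trace is defined for any holomorphic function on an open subset of $Y$ with compact critical locus. It is unchanged by passing to a smaller neighborhood of that locus.

\section{Generators of the chiral ring}\label{s:gen}

In this section we attach classes in $\cH$ to every face of $K^\vee$ and show that they span.

For a face $C$, let $\PP(C)$ be the ring of continuous functions on $C$ which are polynomial on the cones of $\Phi$. This is the Stanley-Reisner ring in the variables $y_i$, $v_i\in C$, where $y_i=m_{\sigma,i}$ on $\sigma$. The ideal $\PP^\circ(C)$ of functions vanishing on the proper faces of $C$ is spanned by the monomials $y_{i_1}\cdots y_{i_t}$ such that $v_{i_1},\dots,v_{i_t}$ lie in no common proper face. We also regard these monomials as elements of $\PP(K^\vee)$.

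A bar will denote the quotient of a module by the action of linear functions. Put
$$L(C)={\rm im}\bigl(\overline{\PP^\circ(C)}\to\overline{\PP(C)}\bigr).$$
For $\phi\in\PP^\circ(C)$ of degree $\dim C$, equal to the polynomial $\phi^\sigma$ on a maximal cone $\sigma$, the sum
$$\int_C\phi=\sum_\sigma\frac{\phi^\sigma}{\mult(\sigma)\prod_{v_k\in\sigma}m_{\sigma,k}}$$
is a constant. In other degrees we set $\int_C\phi=0$. We use two standard facts on rational fans (see \cite{bbfk}, \cite{bl}, \cite{br}).

\smallskip
{\it Poincar\'e duality.} The module $\PP(C)$ is free over ${\rm Sym}\,V_C^*$, and $\int_C$ pairs $\overline{\PP^\circ(C)}$ and $\overline{\PP(C)}$ perfectly. Thus $L(C)$ is the quotient of $\PP^\circ(C)$ by the radical of $\int_C\phi\phi'$, and its grading is symmetric about $\frac12\dim C$.

{\it Decomposition theorem.} The system of graded ${\rm Sym}\,\bar M_\CC$-modules $C'\mapsto\PP(C')$, with its restriction maps, is isomorphic to $\oplus_CL(C)\otimes\cL_C$. Here $\cL_C(C')=0$ unless $C'\supset C$, and $\cL_C(C)={\rm Sym}\,V_C^*$. For $C'\supsetneq C$, the module $\cL_C(C')$ is free over ${\rm Sym}\,V_{C'}^*$ on generators of degree less than $\frac12(\dim C'-\dim C)$.
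\smallskip

Consider the algebra
$$B=\bigoplus_{u\in K\cap\bar M}z^u\PP(K^\vee\cap u^\perp)\otimes\wedge^*\bar M_\CC,$$
in which multiplication by $z^m$ restricts piecewise polynomials to a smaller face. Let $\kappa$ be the odd derivation which kills $z^u$ and $y_i$ and sends $m\in\bar M$ to $-\sum_i\langle m,v_i\rangle y_i$. An element of polynomial degree $t$ and exterior degree $j$ has cohomological degree $j+2t$.

\begin{lem}\label{l:bm}
For any $W\in\CC[K]$, the complex $(B,\kappa+\dd W)$ computes the hypercohomology of $(\Omega_Y^*,\dd W\wedge)$.
\end{lem}

\begin{proof}
For a monomial $\phi$ in the $y_i$, let $D_\phi$ be the intersection of the corresponding divisors. Form the sheaf of algebras $\cB=\oplus_\phi\,\phi\,\cO_{D_\phi}\otimes\wedge^*\bar M_\CC$. In a chart with coordinates $x_k$, the complex $(\cB,\kappa)$ is the tensor product of the complexes $\CC[x_k,y_k,m_k]/(x_ky_k)$, where $m_k=\dd\log x_k$ and $\kappa m_k=-y_k$. Each of these has cohomology $\CC[x_k]\oplus\CC[x_k]\,\dd x_k$. So $\Omega_Y^*\to(\cB,\kappa)$ is a quasi-isomorphism. It remains one after adding $\dd W$, because the filtration by $j+t$ is finite in each cohomological degree.

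A nonempty $D_\phi$ is a toric variety whose fan has convex support. Hence $\cO_{D_\phi}$ has no higher cohomology \cite[Theorem~9.2.3]{cls}, and its sections are spanned by the $z^u$ with $u\in K$ orthogonal to the generators occurring in $\phi$. Thus $\cB$ consists of acyclic sheaves, and $\Gamma(Y,\cB)=B$.
\end{proof}

Let $\omega_C$ be the element of the top exterior power of $C^\perp$ with $\omega_C\cdot\xi_{K^\vee}=\xi_C$, and let $W_{C^*}$ be the part of $W$ with exponents in $C^*$. For $\phi\in\PP^\circ(C)$ and $A\in\CC[C^*]^\circ$, the element $A\phi\,\omega_C\in B$ is a cocycle. Indeed, $Ay_i=0$ for $v_i\notin C$, which gives $\kappa(A\omega_C)=0$. Also $\phi\,\dd W=\phi\,\dd W_{C^*}$, and $\dd W_{C^*}\,\omega_C=0$.

\begin{defn}
We denote the class of $A\phi\,\omega_C$ by $\gamma_C(\phi,A)\in\cH$. It has bidegree
\begin{equation}\label{e:bideg}
p=\deg A-\deg\delta+\deg\phi,\qquad q=\deg A-\deg\delta+\dim C-\deg\phi.
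\end{equation}
The unit of $\cH$ is $\gamma_0(1,z^\delta)$.
\end{defn}

The product in $B$ is not the chiral product, so we need other representatives. Choose smooth maps $\eta_i:Y\to\bar M_\RR$, invariant under the compact torus, such that
\begin{equation}\label{e:eta}
\langle\eta_i,v_i\rangle=1\text{ near }D_i,\qquad\langle\eta_i,v_k\rangle=0\text{ near }D_k\text{ for }k\ne i.
\end{equation}
They are obtained by gluing the constants $m_{\sigma,i}$ with a partition of unity. After multiplying by a cutoff function, the support of $\eta_i$ lies in any given invariant neighborhood of $D_i$. As a $(1,0)$-form, $\eta_i$ is smooth off $D_i$, and near $D_i$ it differs from $\dd\log x_i$ by a smooth form.

Let $\phi=y_{i_1}\cdots y_{i_t}\in\PP^\circ(C)$. Every $m\in K\setminus C^*$ is positive on some $v_{i_\alpha}$. Assigning each such monomial of $W$ to one factor of $\phi$, we write
\begin{equation}\label{e:split}
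W=W_{C^*}+W_1+\dots+W_t,
\end{equation}
where all monomials of $W_\alpha$ vanish on $D_{i_\alpha}$.

\begin{pr}\label{p:coc}
For any $W\in\CC[K]$ and any of the above choices, $\gamma_C(\phi,A)$ is represented by the smooth cocycle
\begin{equation}\label{e:coc}
z^{-\delta}A\prod_{\alpha=1}^t\bigl(\db\eta_{i_\alpha}+\dd W_\alpha\,\eta_{i_\alpha}\bigr)\cdot\xi_C.
\end{equation}
\end{pr}

\begin{proof}
The form $A\omega_C$ is holomorphic, and $\Theta_\alpha=\db\eta_{i_\alpha}+\dd W_\alpha\,\eta_{i_\alpha}$ is smooth since $W_\alpha$ vanishes on $D_{i_\alpha}$. Replace each $\cO_{D_\phi}$ in $\cB$ by its Dolbeault resolution. The resulting algebra receives $B$, and it receives the Dolbeault complex of $\Omega_Y^*$ by a quasi-isomorphism. In this algebra (\ref{e:eta}) gives $\kappa\eta_i=-y_i$, so that
$$\Theta_\alpha-y_{i_\alpha}=(\db+\kappa+\dd W_\alpha)\eta_{i_\alpha}.$$
Thus $\Theta_\alpha$ and $y_{i_\alpha}$ are cohomologous cocycles for the potential $W_\alpha$, while $A\omega_C$ is a cocycle for $W_{C^*}$. Since $\db+\kappa$ is a derivation, multiplication induces a product on cohomology under which potentials add. Hence $A\omega_C\prod\Theta_\alpha$ is cohomologous to $A\phi\,\omega_C$ for the potential $W$. Now apply (\ref{e:iso}).
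\end{proof}

\begin{pr}\label{p:span}
For a compact model, the classes $\gamma_C(\phi,A)$ span $\cH$.
\end{pr}

\begin{proof}
The differential of $B$ uses only restriction maps and the action of linear functions. So the decomposition theorem splits the complex:
$$B=\bigoplus_CL(C)\otimes B_C,\qquad B_C=\bigoplus_{u\in C^*\cap\bar M}z^u\cL_C(K^\vee\cap u^\perp)\otimes\wedge^*\bar M_\CC.$$
Put $s=\dim C$ and $C'=K^\vee\cap u^\perp$. On the summand of $u$, the operator $\kappa$ is a Koszul differential with cohomology $\overline{\cL_C(C')}\otimes\wedge^*C'^\perp$. If $C'\ne C$, this lies in degrees less than $(\dim C'-s)+(n-\dim C')=n-s$. If $C'=C$, it lies in degrees at most $n-s$, and $z^u\omega_C$ spans degree $n-s$. These last elements are cocycles of $B_C$, and the quotient of $B_C$ by their span has no $\kappa$-cohomology in degrees $\ge n-s$. By the filtration used in Lemma~\ref{l:bm}, we get that $H^k(B_C)=0$ for $k>n-s$, and that the $z^u\omega_C$ span $H^{n-s}(B_C)$.

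By Lemma~\ref{l:dual}, the mean degree of a homogeneous basis of $H^*(B)$ is $n$. By Poincar\'e duality, a nonzero summand $L(C)\otimes H^k(B_C)$ has mean degree $s+k$, which is at most $n$. Therefore only the summands with $k=n-s$ are nonzero. Finally, $L(C)\otimes\cL_C(C)$ restricts to zero on the proper faces of $C$, so it lies in $\PP^\circ(C)$. Hence these summands are spanned by the cocycles $z^u\phi\,\omega_C$.
\end{proof}

\section{Cayley structures}\label{s:cay}

We now define the combinatorial factor of a triple product and express it as an integral.

Fix faces $C_1,C_2,C_3$ of $K^\vee$, and let $C$ be the smallest face containing them. Write $V_a,V$ for the spans and $s_a,s$ for the dimensions. Let $\Gamma$ be the set of generators $v_i\in C$, and put $Q_a=\Gamma\setminus C_a$. Call $P\subset\Gamma$ {\it linear} if some $m_P\in V^*$ equals $1$ on $P$ and $0$ on $\Gamma\setminus P$.

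\begin{defn}
A {\it Cayley structure} for $(C_1,C_2,C_3)$ is an unordered collection $\cP=\{P_1,\dots,P_\ell\}$ of nonempty sets, $\ell\ge0$, such that
$$\Gamma=Q_1\sqcup Q_2\sqcup Q_3\sqcup P_1\sqcup\dots\sqcup P_\ell$$
is a partition into linear subsets and
\begin{equation}\label{e:dim}
s_1+s_2+s_3=2(s+\ell).
\end{equation}
A maximal cone $\sigma\subset C$ of $\Phi$ is {\it mixed} if it has exactly two generators in each $P_j$.
\end{defn}

Let $E=V_1\oplus V_2\oplus V_3$. A superscript $(a)$ places a vector or a linear function in the summand $V_a$. Put $\xi=\xi_{C_1}^{(1)}\xi_{C_2}^{(2)}\xi_{C_3}^{(3)}$, $m_j=m_{P_j}$ and
$$\Psi=\{w\in E:w_1+w_2+w_3=0\},\qquad\Psi^0=\{w\in\Psi:m_j(w_a)=0\text{ for all }j,a\}.$$

A mixed cone $\sigma$ gives $3\cdot2\ell+2(s-2\ell)$ independent vectors $v_k^{(a)}$, $v_k\in\sigma\cap C_a$. By (\ref{e:dim}) they form a basis of $E$. In particular, $\sigma\cap C_a$ is maximal in $C_a$, and $\phi\in\PP(C_a)$ determines a polynomial $\phi^\sigma$ on $V_a$. Divide this basis into $s+\ell$ pairs:
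\begin{itemize}
\item $\{v^{(a)},v'^{(a)}\}$, where $\sigma\cap P_j=\{v,v'\}$ and $a=1,2,3$;
\item $\{v^{(b)},v^{(c)}\}$, where $v\in\sigma\cap Q_a$ and $\{a,b,c\}=\{1,2,3\}$.
\end{itemize}
A vector $w\in\Psi^0$ has opposite coordinates on the members $x,x'$ of a pair, so $w=\sum h(x-x')$, summed over the pairs. Each $h$ is a nonzero linear function on $\Psi^0$. The bivector $h\,xx'$ does not depend on the order of the pair, and we define a polynomial $\Pf_\sigma$ on $\Psi^0$ by
$$\prod_{\rm pairs}h\,xx'=\Pf_\sigma(w)\,\xi.$$

\begin{defn}\label{d:I}
For homogeneous $\phi_a\in\PP^\circ(C_a)$ with $\sum_a\deg\phi_a=s+\ell$, and a general $w\in\Psi^0$, set
\begin{equation}\label{e:I}
I_\cP(\phi_1,\phi_2,\phi_3)=(-1)^\ell\sum_{\sigma\ \rm mixed}\mult(\sigma)\,
\frac{\phi_1^\sigma(w_1)\,\phi_2^\sigma(w_2)\,\phi_3^\sigma(w_3)}{\Pf_\sigma(w)}.
\end{equation}
In all other degrees set $I_\cP=0$.
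\end{defn}

Proposition~\ref{p:loc} will show that this does not depend on $w$. We need it in a slightly wider setting. Suppose that
\begin{equation}\label{e:part}
\Gamma=Q_1\sqcup Q_2\sqcup Q_3\sqcup P_0\sqcup P_1\sqcup\dots\sqcup P_\ell
\end{equation}
is a partition into linear subsets, with $P_j\ne\emptyset$ for $j\ge1$. We do not assume (\ref{e:dim}). The index $j$ will run from $1$ to $\ell$, also in the definition of $\Psi^0$. Every generator lies in at least two of the $C_a$, so the sum map $E\to V$ and the projections $\Psi\to V_a$ are surjective.

Let $Y^+$ be the quotient by the compact torus of the toric variety of $\Phi|_C$ in the lattice $\bar N\cap V$. It has a stratum for each cone $\rho\subset C$ of $\Phi$, and its open stratum is $V_\RR$, with coordinates $t=-\log|z|$. Let $\phi_a\in\PP^\circ(C_a)$ be monomials. Take maps $\eta_i:Y^+\to V^*$, smooth on $V_\RR$ and satisfying (\ref{e:eta}), such that the supports of those occurring in $\phi_1\phi_2\phi_3$ have compact intersection. This is possible because the corresponding generators lie in no common proper face of $C$.

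Each $\phi_a$ has a factor $y_i$ with $v_i\in P_j$, since $m_j$ cuts out a proper face of $C_a$. For every $a$ and $j$, mark one such factor by $j$. Take even parameters $\epsilon_j$ with $\epsilon_j^2=0$. To a factor $y_i$ of $\phi_a$ attach
$$\dd\eta_i^{(a)}+\epsilon_jm_j^{(a)}\eta_i^{(a)}\quad\text{if it is marked by }j,\qquad\dd\eta_i^{(a)}\quad\text{otherwise}.$$
The product $\Theta$ of all these expressions is a form on $V_\RR$ with values in $\wedge^*E^*[\epsilon]$.

For such a form $\beta$, let $\Ber\beta$ be the $\wedge^sV$-component of the image of $\beta\cdot\xi$ under the sum map. Extending a basis of $\Psi$ to a basis of $E$ shows that $\Ber\beta$ depends only on the top degree part of $\beta|_\Psi\in\wedge^*\Psi^*$. As in (\ref{e:tr}), the integral of $g\prod_k(\dd t_k\,n_k)$, for a basis $n_k$ of $\bar N\cap V$, means $\int g\,\dd t$.

\begin{pr}\label{p:loc}
The coefficient of $\epsilon_1\cdots\epsilon_\ell$ in $\int\Ber\Theta$ equals $I_\cP(\phi_1,\phi_2,\phi_3)$ if $P_0=\emptyset$ and {\rm(\ref{e:dim})} holds. Otherwise it is zero.
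\end{pr}

\begin{proof}
With $t=\sum\deg\phi_a$, this coefficient of $\Theta$ is a $(t-\ell)$-form of exterior degree $t+\ell$. The integral vanishes unless $t-\ell=s$ and $t+\ell=\dim\Psi=\sum s_a-s$. So we assume $t=s+\ell$ and (\ref{e:dim}). In Steps 1--3 all identities are understood after restriction to $\Psi$.

{\it Step 1: a closed extension.} Fix a general $w\in\Psi^0$, and put $\dd_w=\dd+\iota_w$. Add the function $\eta_i(w_a)$ to each factor of $\Theta$, and call the new product $\Theta_w$. The added terms lower the form degree, so the integral in question does not change. A factor is now $\dd_w\eta_i^{(a)}$ or $(\dd_w+\epsilon_jm_j^{(a)})\eta_i^{(a)}$, and these operators have square zero because $m_j(w_a)=0$. Since $m_j^{(1)}+m_j^{(2)}+m_j^{(3)}$ vanishes on $\Psi$,
$$\dd_w\Theta_w=-\sum_j\epsilon_j\bigl(m_j^{(1)}+m_j^{(2)}+m_j^{(3)}\bigr)\Theta_w=0.$$

{\it Step 2: the fixed locus.} Put $E_\rho=\oplus_a\spn(\rho\cap C_a)$, and call a cone $\rho$ {\it fixed} if $w\in E_\rho$. As $w$ is general, this means $\Psi^0\subset E_\rho$. The strata of the fixed cones form a closed set $Z\subset Y^+$. We claim that $\Theta_w$ vanishes near every point of $Z$, except for the points given by mixed cones when $P_0=\emptyset$.

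Let $\rho$ be fixed, and let $J=\{j:\rho\cap P_j=\emptyset\}$. Choose $v_{i_j}\in P_j$, lying in $\rho$ if $j\notin J$. For $\psi\in\Psi$, subtracting $\sum_{j,a}m_j(\psi_a)v_{i_j}^{(a)}$ gives an element of $\Psi^0$. Projecting to $V_a$, we obtain
\begin{equation}\label{e:fix}
V_a=\spn(\rho\cap C_a)+\sum_{j\in J}\CC v_{i_j}.
\end{equation}
It follows that the $m_j$, $j\in J$, span the annihilator of $\rho$ in $V^*$.

Suppose $J\ne\emptyset$, and consider a factor $y_i$ of $\phi_a$ marked by an element of $J$. Then $v_i\notin\rho$, so near the stratum of $\rho$ the map $\eta_i$ takes values in the span of the $m_j$, $j\in J$. Thus $\eta_i(w_a)=0$, and the factor of $\Theta_w$ lies in the ideal generated by the $m_j^{(a)}$, $j\in J$. There are $3|J|$ such factors, whereas all the $m_j^{(a)}$ with $j\in J$ span a subspace of $\Psi^*$ of dimension at most $2|J|$. Hence $\Theta_w=0$ there.

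Suppose $J=\emptyset$. By (\ref{e:fix}), $\rho$ is maximal in $C$ and $E_\rho=E$. Counting with (\ref{e:dim}), we see that $\rho$ has $2\ell$ generators in $P_0\cup\dots\cup P_\ell$. Near the point of $\rho$ we have $\eta_i=m_{\rho,i}$. If $\rho$ has only one generator in some $P_j$, then $\eta_i$ is $m_j$ or $0$ for $v_i\in P_j$, and the factors marked by $j$ vanish. Otherwise $\rho$ has two generators in each $P_j$ and none in $P_0$. Then $m_{P_0}$ vanishes on a basis of $V$, so $P_0=\emptyset$ and $\rho$ is mixed. This proves the claim.

{\it Step 3: Stokes' theorem.} Sums over $\sigma$ below are over the mixed cones, and are empty if $P_0\ne\emptyset$. For $v_k\in\sigma$, choose $a$ with $v_k\in C_a$ and put $\lambda_k=m_{\sigma,k}^{(a)}/m_{\sigma,k}(w_a)$. Let $\chi_k$ be a function of $m_{\sigma,k}(t)$ which rises from $0$ to $1$ on a bounded interval far to the right. The form
$$U_\sigma=\prod_{v_k\in\sigma}(\chi_k+\dd\chi_k\,\lambda_k)$$
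is $\dd_w$-closed, equals $1$ near the point of $\sigma$, and is supported where $\eta_i=m_{\sigma,i}$ for all $i$. So $\Theta'=(1-\sum_\sigma U_\sigma)\Theta_w$ is $\dd_w$-closed and vanishes near $Z$.

The affine charts of the cones $\rho$ which are not fixed cover $Y^+\setminus Z$. On such a chart take a constant element of $E_\rho^\perp$ with value $1$ on $w$, and glue by a partition of unity. We get $\lambda:Y^+\setminus Z\to E^*$ with $\lambda(w)=1$, which kills all $v_k^{(a)}$ near $D_k$. Then
$$\Theta'=\dd_w\beta,\qquad\beta=\lambda(1+\dd\lambda)^{-1}\Theta',$$
and $\Ber\Theta'=\dd\Ber\beta$, since $\iota_w\beta$ has no top degree part on $\Psi$.

We check that $\Ber\beta$ vanishes near each $D_k$. There, the forms $\lambda$, $\dd\lambda$, $U_\sigma$ and all summands of the factors of $\Theta_w$ are killed by contraction with every $v_k^{(b)}$. The only exceptions are the summands $\epsilon_jm_j^{(a)}\eta_i^{(a)}$ with $v_k\in P_j$. A term of $\beta$ contains at most one of these, because $\epsilon_j^2=0$, and it is still killed by the two vectors $v_k^{(b)}$ with $b\ne a$. So every term is killed by a nonzero vector $v_k^{(b)}-v_k^{(c)}\in\Psi$ and has no top degree part. Hence $\Ber\beta$ has compact support in $V_\RR$, and
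$$\int\Ber\Theta_w=\sum_\sigma\int\Ber\Bigl(\Theta_w\prod_{v_k\in\sigma}\dd\chi_k\,\lambda_k\Bigr).$$

{\it Step 4: the local terms.} Fix $\sigma$. Let $\sigma\cap P_j=\{v,v'\}$, with dual coordinates $\mu,\mu'$ and cutoff functions $\chi,\chi'$. Put $h_a=\mu(w_a)=-\mu'(w_a)$, so that $h_1+h_2+h_3=0$. Since $m_j=\mu+\mu'$, the factor of $\phi_a$ marked by $j$ gives
$$m_{\sigma,i}(w_a)\bigl(1+\epsilon_j\,\mu'^{(a)}\mu^{(a)}/h_a\bigr).$$
So the coefficient of $\epsilon_1\cdots\epsilon_\ell$ in $\Theta_w$ is $\prod_a\phi_a^\sigma(w_a)$ times the product over $j$ of $\sum_a\mu'^{(a)}\mu^{(a)}/h_a$. We have $\xi=\Pf_\sigma(w)^{-1}\prod h\,xx'$, and the contraction splits into even blocks.

For the block of $P_j$, use $\mu^{(1)}/h_1$ and $-\mu'^{(1)}/h_1$ as the two $\lambda_k$. We must apply
$$-h_1^{-2}\,\dd\chi\,\dd\chi'\,\mu'^{(1)}\mu^{(1)}\sum_a\mu'^{(a)}\mu^{(a)}/h_a\qquad\text{to}\qquad\prod_ah_av^{(a)}v'^{(a)}.$$
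As $\mu'\mu\cdot vv'=1$, the result after the sum map is
$$-\frac{h_2+h_3}{h_1}\,\dd\chi\,\dd\chi'\,vv'=-(\dd\chi\,v)(\dd\chi'\,v').$$
For $v_k\in\sigma\cap Q_a$, applying $\dd\chi_k\,m_{\sigma,k}^{(b)}/h$ to $h\,v_k^{(b)}v_k^{(c)}$ gives $\dd\chi_k\,v_k$. Finally, $\int\prod_k(\dd\chi_k\,v_k)=\mult(\sigma)$. The product of these factors is the term of $\sigma$ in (\ref{e:I}).
\end{proof}

\begin{lem}\label{l:one}
If $s-s_a=1$ for some $a$, then $I_\cP=0$.
\end{lem}

\begin{proof}
A mixed cone then has exactly one generator in $Q_a$. The coordinate of its pair $\{x,x'\}$ is $h=m_{Q_a}(w_b)=-m_{Q_a}(w_c)$, which does not depend on $\sigma$. The other linear factors of $\Pf_\sigma$ vanish at $x-x'\in\Psi^0$, so $h$ divides $\Pf_\sigma$ exactly once. Both $\phi_b^\sigma(w_b)$ and $\phi_c^\sigma(w_c)$ are divisible by $h$, since $\phi_b$ and $\phi_c$ vanish on the faces cut out by $m_{Q_a}$. So the constant (\ref{e:I}) vanishes at a general point of $h=0$.
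\end{proof}

\section{Triple products}\label{s:tri}

Throughout this section the model is compact. We first define the residue attached to a face $C$, allowing $W_{C^*}$ to be degenerate.

Put $s^*=n-\dim C$, and choose $n_1,\dots,n_{s^*}\in\bar N$ giving a basis of $\bar N/(\bar N\cap V_C)$. Let $g\in\CC[C^*]$ be such that the vertex of $\Spec\CC[C^*]$ is an isolated zero of $G=(n_1g,\dots,n_{s^*}g)$. Then $G$ maps arbitrarily small neighborhoods $O$ of the vertex properly and finitely onto polydiscs. For $A\in\CC[C^*]^\circ$ the form $A\omega_C$ is holomorphic on a toric resolution, so its trace under $G$ is holomorphic. In other words,
$$\sum_{z\in O,\ G(z)=\zeta}\frac{A(z)}{\det(n_jn_kg)(z)}$$
extends holomorphically to $\zeta=0$. Its value there is the residue $\res_g(A)$.

Let $\chi_j$ be a cutoff function of $|G_j|$, equal to $1$ near $0$ and with small support. In the notation of (\ref{e:tr}) for the torus of $\Spec\CC[C^*]$,
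\begin{equation}\label{e:res}
\res_g(A)=\int_OA\prod_{j=1}^{s^*}\frac{\db\chi_j\,n_j}{G_j}.
\end{equation}
Indeed, put $H=\det(n_kG_j/G_j)$. The integrand is $A\bar H\prod_j(\chi_j'/G_j)$, where the prime is the derivative in $-\log|G_j|$. Under $\zeta=G(z)$ the Haar measure pulls back to $|H|^2$ times the Haar measure, and (\ref{e:res}) follows from the mean value property.

\begin{defn}\label{d:res}
Choose $W'\in\CC[C^*]$, homogeneous of some degree $e\ge2$, such that $g=W_{C^*}+W'$ satisfies the above condition. Take $W'=0$ if possible. Let $\res_C(A)$ be $\res_g$ of the degree $s^*$ component of $A$. Let $R(C)$ be the quotient of $\CC[C^*]^\circ$ by the radical of the form $\res_C(AA')$.
\end{defn}

Such a $W'$ exists. Choose $e$ so that every ray of $C^*$ has a lattice point of degree $e$. At a point of a $k$-dimensional orbit, the equation $G=0$ imposes $k$ independent affine conditions on $W'$. So $G$ has finitely many zeros for a general $W'$.

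We return to three faces $C_a$ and the face $C$ which they generate. For a Laurent polynomial $A$ and $P\subset\Gamma$, let $A^P$ be the sum of the terms of $A$ whose exponent is $1$ on $P$ and $0$ on $\Gamma\setminus P$.

\begin{thm}\label{t:tri}
Let $\gamma_a=\gamma_{C_a}(\phi_a,A_a)$ for $a=1,2,3$. Then
\begin{equation}\label{e:tri}
\tr(\gamma_1\gamma_2\gamma_3)=\sum_\cP I_\cP(\phi_1,\phi_2,\phi_3)\,
\res_C\bigl(z^{-\delta}A_1^{Q_1}A_2^{Q_2}A_3^{Q_3}W^{P_1}\cdots W^{P_\ell}\bigr),
\end{equation}
where the sum is over the Cayley structures for $(C_1,C_2,C_3)$.
\end{thm}

\begin{proof}
We may assume that the $\phi_a$ and $A_a=z^{u_a}$ are monomials. Write the right side as $\res_C(F)$. The exponents of $F$ vanish on $C$ and are at least $2$ on the other generators, so $F\in\CC[C^*]^\circ$. It is homogeneous, because (\ref{e:dim}) determines $\ell$. Let $\gamma$ be the product of the three cocycles (\ref{e:coc}).

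{\it Step 1: perturbing the potential.} Let $\Lambda$ be a finite set of nonzero generators of the semigroup $K\cap\bar M$; it contains all points of degree $1$. The function $\|x\|=\max_{m\in\Lambda}|z^m(x)|^{1/\deg m}$ is proper on $Y$ and homogeneous for the $\CC^*$-action given by $\deg$. The critical locus of $W$ is compact and $\CC^*$-invariant, so it lies in $\|x\|=0$.

Put $W_\tau=W+\tau^{e-1}W'$ and $g_\tau=W_{C^*}+\tau^{e-1}W'$. For small $\tau\ge0$, the function $W_\tau$ has no critical points with $\|x\|=1$. Since $W_\tau(cx)=cW_{c\tau}(x)$, it has none with $0<\|x\|\le1$. So it defines a trace $\tr_\tau$ on $Y'=\{\|x\|<1\}$.

As $W'\in\CC[C_a^*]$, the forms (\ref{e:coc}) for $W_\tau$ are the same as for $W$. By Proposition~\ref{p:coc}, $\tr_\tau(\gamma)$ does not depend on the $\eta_i$. By (\ref{e:unit}) it is continuous in $\tau$. We will show that
\begin{equation}\label{e:tau}
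\tr_\tau(\gamma)=\res_{g_\tau}(F)\quad\text{for small }\tau>0.
\end{equation}
Since $g_\tau(z)=\tau^{-1}g(\tau z)$, the right side is $\tau^{s^*-\deg F}\res_g(F)$. It has the finite limit $\tr(\gamma)$ as $\tau\to0$. This limit is $\res_g(F)$ if $\deg F=s^*$, and it must be $0$ otherwise. So (\ref{e:tau}) implies the theorem.

{\it Step 2: a compactly supported representative.} Fix $\tau$, and put $G_j=n_jg_\tau$ and $\tilde G_j=n_jW_\tau$. Let $\varpi:Y\to\Spec\CC[C^*]$ be the natural map. Let $O$ lie over the polydisc of radius $3\varrho$, and let $\chi_j$ be $1$ for $|G_j|\le\varrho$ and $0$ for $|G_j|\ge2\varrho$. Set
$$Y''=\{x\in\varpi^{-1}(O):|z^m(x)|<\varepsilon\text{ for all }m\in\Lambda\setminus C^*\}.$$
For small $O$ and $\varepsilon$, this is a neighborhood of the critical locus in $Y'$. We also take $\varepsilon$ so small that the absolute values of the terms of $\tilde G_j-G_j$ add up to less than $\varrho/2$ on $Y''$. Then we have cocycles on $Y''$
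$$U_j=1-\db_{W_\tau}\bigl((1-\chi_j)n_j/\tilde G_j\bigr)=\chi_j+\db\chi_j\,n_j/\tilde G_j.$$

Choose $\eta_i$ supported where $|z^m|\le\varepsilon/2$ for all $m\in\Lambda$ with $\langle m,v_i\rangle>0$. Every $m\in\Lambda\setminus C^*$ is positive on a generator occurring in some $\phi_a$. Therefore $\gamma\prod_jU_j$ has compact support in $Y''$. The polyvector part of $\gamma$ lies in $\wedge^*V$, so the top component must take $n_j$ from each $U_j$:
$$\tr_\tau(\gamma)=\int_{T\cap Y''}\Bigl(z^{2\delta}\gamma\prod_j\frac{G_j}{\tilde G_j}\Bigr)\prod_j\frac{\db\chi_j\,n_j}{G_j}.$$
The last product is pulled back by $\varpi$ and has top degree on the base. By Fubini's theorem and (\ref{e:res}), it suffices to show that the expression in parentheses has integral $F(b)$ over the fiber of $\varpi$ at a point $b$ of the torus with all $|G_j(b)|\ge\varrho$.

{\it Step 3: the fiber integral.} The fiber is the toric variety of $\Phi|_C$. On it, $\db\eta_i$ is identified with $\dd\eta_i$ by replacing $\db t$ with $\dd t$. Expanding geometric series, we write $\prod_jG_j/\tilde G_j$ as $1$ plus a uniformly convergent series in monomials $z^{m_0}$, $m_0\in K\setminus C^*$, with coefficients depending only on $b$. Expand also each $\dd W_\alpha$ in (\ref{e:coc}) into monomials. Every term is then a form invariant under the compact torus, multiplied by $z^u$, where
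$$u=u_1+u_2+u_3+m_0+m_1+\dots+m_\ell-\delta.$$
Here $m_1,\dots,m_\ell\notin C^*$ are exponents of $W$, and $m_0=0$ is allowed.

The angular integration kills the term unless $u$ vanishes on $C$. On $\Gamma$, the $u_a$ and $m_j$ take nonnegative integer values, and $\delta$ is $1$. So in a surviving term the $u_a$ and $m_j$ are the indicator functions of a partition of $\Gamma$. This is a partition (\ref{e:part}), because $u_a$ is positive exactly on $Q_a$. In particular, $m_1,\dots,m_\ell$ are distinct, and $P_0=\emptyset$ only if $m_0=0$.

For $j\ge1$ we have $\emptyset\ne P_j\subset C_a$, so $m_j\notin C_a^*$. Thus (\ref{e:split}) assigns $m_j$ to exactly one factor $y_i$ of each $\phi_a$, and $v_i\in P_j$. Mark this factor by $j$. The terms with a given $m_0$ and a given set $\{m_1,\dots,m_\ell\}$ add up to the coefficient computed in Proposition~\ref{p:loc}, multiplied by $z^u$ and the coefficients of the monomials. By that proposition only $m_0=0$ and Cayley structures contribute, and the total is $F(b)$.
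\end{proof}

\begin{thm}\label{t:add}
The classes attached to distinct faces are orthogonal, and for $s=\dim C$
\begin{equation}\label{e:pair}
\tr\bigl(\gamma_C(\phi,A)\gamma_C(\phi',A')\bigr)=(-1)^{\frac{s(s-1)}2+\deg\phi'}\res_C(AA')\int_C\phi\phi'.
\end{equation}
The maps $\gamma_C$ induce an isomorphism $\oplus_CL(C)\otimes R(C)\cong\cH$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{t:tri} with $\gamma_3=\gamma_0(1,z^\delta)=1$. Then $Q_3=\Gamma$, so a Cayley structure exists only if $C_1=C_2=C$, and it is empty. All maximal cones are mixed, $w_2=-w_1$, and
$$\Pf_\sigma(w)=(-1)^{s(s-1)/2}\mult(\sigma)^2\prod_km_{\sigma,k}(w_1).$$
This gives (\ref{e:pair}). By Proposition~\ref{p:span}, the space $\oplus_C\PP^\circ(C)\otimes\CC[C^*]^\circ$ maps onto $\cH$. By Lemma~\ref{l:dual}, the kernel is the radical of the pairing just computed, and the quotient by this radical is $\oplus_CL(C)\otimes R(C)$.
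\end{proof}

In particular, $R(C)$ is finite dimensional and independent of $W'$ whenever $L(C)\ne0$.

\section{The chiral ring of Calabi-Yau complete intersections}\label{s:cy}

We now apply these results to Calabi-Yau varieties.

Let $\pp$ be a complete simplicial toric variety of dimension $d$, with fan $\Sigma$ in $N_\RR$, generators $e_i$ and homogeneous coordinates $x_i$. Let $f_1,\dots,f_r$ be homogeneous polynomials whose degrees $\beta_j$ add up to the anticanonical degree. Suppose they define a quasismooth complete intersection $X$, that is, the $\dd f_j$ are independent along $X$. As in \cite{m1}, $\wedge^q\cT_X$ is the dual of the sheaf of Zariski $q$-forms.

Write $\beta_j=\deg\prod_ix_i^{a_{ij}}$ with integers $a_{ij}$ such that $\sum_ja_{ij}=1$. In $\bar N=N\oplus\ZZ^r$, take as generators the vectors $(e_i,a_{i1},\dots,a_{ir})$ and the basis ${\bf b}_1,\dots,{\bf b}_r$ of $\ZZ^r$. Let $K^\vee$ be the cone which they span. Lifting the cones of $\Sigma$ and adding the ${\bf b}_j$ gives a simplicial fan $\Phi^0$. Its toric variety $Y^0$ is the total space of $\oplus_j\cO(-\beta_j)$ in the orbifold sense, with fiber coordinates $p_j$. Put
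$$z^\delta=\prod_ix_i\prod_jp_j,\qquad\deg u=\langle u,{\bf b}_1+\dots+{\bf b}_r\rangle,\qquad W=\sum_jp_jf_j.$$
As $\Sigma$ is complete, $\sum{\bf b}_j$ is interior to $K^\vee$, so $\deg$ is positive on $K\setminus\{0\}$.

\begin{pr}\label{p:cy}
Suppose that either {\rm(a)} all $\beta_j$ are nef, or {\rm(b)} $r=1$ and $\pp$ is projective. Then $\Phi^0$ is contained in a simplicial fan $\Phi$ with the same generators and with support $K^\vee$. The model $(Y,W)$ is compact, and $\cH\cong\oplus_{p,q}H^p(X,\wedge^q\cT_X)$ as bigraded rings.
\end{pr}

\begin{proof}
By quasismoothness, the critical locus of $W$ on $Y^0$ is $X$, lying in the zero section. Near a point of $X$, the $p_j$ and $f_j$ are part of a coordinate system in a chart. So the complex $(\wedge^*\cT,\dd W\cdot)$ is a Koszul complex, whose cohomology algebra is the exterior algebra of the tangent sheaf of $\{p=f=0\}$. A stabilizer acts on $p_j$ and $f_j$ by inverse characters. Hence it acts on this submanifold with determinant $1$ and without reflections, and the invariants are $\wedge^*\cT_X$.

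Push the complex forward along the affine map $Y^0\to\pp$. It splits according to $q$, and the $q$-th summand has the single cohomology sheaf $\wedge^q\cT_X$. Products of such complexes are determined in the derived category by the products of their cohomology sheaves. So the hypercohomology ring on $Y^0$ is $\oplus H^p(X,\wedge^q\cT_X)$.

In case (a) the support of $\Phi^0$ is convex, and we take $\Phi=\Phi^0$. In case (b) we may assume $d\ge2$, since $d=1$ falls under (a). Take a general strictly convex piecewise linear function $\psi$ on $\Sigma$. Give $(e_i,1)$ the height $\psi(e_i)$, and give ${\bf b}_1$ the height $0$. The lower convex hull defines a simplicial fan $\Phi$ with support $K^\vee$. It contains $\Phi^0$, by strict convexity.

It remains to see that $W$ has no critical points outside $Y^0$. As in \cite{dfk}, this is a question of connectedness: $X$ is open and compact in the critical locus on $Y$. If its complement were nonempty, $\cH$ would be a product of two nonzero bigraded rings, and its part of bidegree $(0,0)$ would have dimension at least $2$. We bound this part by Lemma~\ref{l:bm}, which does not need compactness. The $\kappa$-cohomology of $B$ is
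$$\bigoplus_uz^u\,\overline{\PP(C')}\otimes\wedge^*C'^\perp,\qquad C'=K^\vee\cap u^\perp.$$
An element of polynomial degree $t$ and exterior degree $j$ has $p=\deg u-1+t$ and $q=\deg u-1+n-j-t$, where $n=d+1$. For $p=q=0$ there are two cases. If $u=0$, then $j=n-2>0$, while $C'^\perp=0$. If $\deg u=1$, then $j=n$, so $u=(m,1)$ is interior to $K$. This gives $\langle m,e_i\rangle\ge0$ for all $i$, whence $u=\delta$. So the dimension is at most $1$.
\end{proof}

Together with Theorems~\ref{t:tri} and~\ref{t:add}, this proves our main result.

\begin{thm}\label{t:main}
Let $X$ be a quasismooth complete intersection of $r$ hypersurfaces in a complete simplicial toric variety $\pp$, whose degrees add up to the anticanonical degree. Assume that the degrees are nef, or that $r=1$ and $\pp$ is projective. Then:

{\rm(i)} The maps $\gamma_C$, for the faces $C$ of $K^\vee$, give an isomorphism
$$\bigoplus_CL(C)\otimes R(C)\cong\bigoplus_{p,q}H^p(X,\wedge^q\cT_X),$$
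where $\gamma_C(\phi,A)$ has $p=\deg A-r+\deg\phi$ and $q=\deg A-r+\dim C-\deg\phi$.

{\rm(ii)} The summands are orthogonal for the nondegenerate pairing $\tr(\gamma\gamma')$, which is given on each of them by {\rm(\ref{e:pair})}.

{\rm(iii)} For any three faces $C_a$, generating the face $C$,
$$\tr\prod_{a=1}^3\gamma_{C_a}(\phi_a,A_a)=\sum_\cP I_\cP(\phi_1,\phi_2,\phi_3)\,
\res_C\bigl(z^{-\delta}A_1^{Q_1}A_2^{Q_2}A_3^{Q_3}W^{P_1}\cdots W^{P_\ell}\bigr),$$
where $\cP$ runs over the Cayley structures and $I_\cP$ is the sum {\rm(\ref{e:I})}.

Statements {\rm(ii)} and {\rm(iii)} determine every product in the chiral ring.
\end{thm}

\begin{rem}
For a semiample regular hypersurface, $K^\vee$ is the cone over the reflexive polytope spanned by the $e_i$. One can then take $W'=0$ for all faces, and $\res_C$ is the toric residue of \cite{c}. By local duality, $R(C)$ is the space $R_1(f,C^*)$ of \cite{bm}. In this case the additive statement (i) is known from \cite{m2}.

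The theorem concerns Zariski polyvector fields and does not include the twisted sectors of an orbifold. We have not treated non-nef degrees when $r>1$ or when $\pp$ is not projective.
\end{rem}

Two special cases of the formula are particularly simple.

\begin{cor}\label{c:spec}
{\rm(i)} Suppose $C_1\cap C_2=0$, and let $C$ be the face generated by $C_1$ and $C_2$. If $V_C=V_{C_1}\oplus V_{C_2}$ and $\xi_{C_1}\xi_{C_2}=k\,\xi_C$, then
$$\gamma_{C_1}(\phi_1,A_1)\,\gamma_{C_2}(\phi_2,A_2)=k\,\gamma_C\bigl(\phi_1\phi_2,(z^{-\delta}A_1A_2)^\emptyset\bigr).$$
If $V_C$ is not this direct sum, the product is zero.

{\rm(ii)} Suppose $C_1=C_2=C_3=C$, and let $\cP$ be a Cayley structure, so that $\dim C=2\ell$. For a mixed cone write $\sigma\cap P_j=\{v_j,v_j'\}$ with $\prod_jv_jv_j'=\mult(\sigma)\xi_C$, and put $w_\sigma=\sum_j(v_j'-v_j)$. Then $I_\cP$ vanishes unless all $\phi_a$ have degree $\ell$, in which case
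$$I_\cP(\phi_1,\phi_2,\phi_3)=\sum_{\sigma\ \rm mixed}\frac{\phi_1^\sigma(w_\sigma)\,\phi_2^\sigma(w_\sigma)\,\phi_3^\sigma(w_\sigma)}{\mult(\sigma)^2}.$$
\end{cor}

\begin{proof}
(i) Pair the product with a class attached to a face $C_3$. In a Cayley structure, $Q_3$ and the $P_j$ lie in $C_1\cap C_2$. So $Q_3=\emptyset$, $\ell=0$ and $C_3=C$, and (\ref{e:dim}) gives $V_C=V_{C_1}\oplus V_{C_2}$. Assume this decomposition. The polynomial $(z^{-\delta}A_1A_2)^\emptyset$ is $z^{-\delta}A_1^{Q_1}A_2^{Q_2}$ if the Cayley structure exists, and zero otherwise. Under $E\cong V_C\oplus V_C$, the pairs of basis vectors are those for the triple $(C,C,0)$, and $\xi$ is multiplied by $k$. Hence both sides have the same pairing with every class.

(ii) A monomial of $\phi_a$ contains a variable from each $P_j$, and the three degrees add up to $3\ell$. So each degree is $\ell$. For $w_a=\sum_jh_{ja}(v_j-v_j')$ we get $\phi_a^\sigma(w_a)=(-1)^\ell\phi_a^\sigma(w_\sigma)\prod_jh_{ja}$, while $\Pf_\sigma(w)=\mult(\sigma)^3\prod_{j,a}h_{ja}$.
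\end{proof}

Part (i) with $C_1=0$ describes the action of the polynomial classes. For $\ell=1$ in part (ii), let $\sigma_k$ and $\sigma_{k+1}$ be the consecutive cones in $C$ containing an interior generator $v_i$. Then
$$I_\cP(y_i,y_i,y_i)=\mult(\sigma_k)^{-2}-\mult(\sigma_{k+1})^{-2}.$$
Replacing one $y_i$ by the next or the previous variable gives $\mult(\sigma_{k+1})^{-2}$ or $-\mult(\sigma_k)^{-2}$. Up to a common sign, these are the constants of \cite[Theorem~7.3(vi),(vii)]{m1}.

A Cayley structure with at most one nonempty part among the $Q_a$ and $P_j$ belongs either to a triple $(C,C,0)$, up to order, or to a triple $(C,C,C)$ with $\dim C=2$. Call all other structures {\it composite}. They can only occur when $C$ is the cone over a polytope of lattice width one. The next statement explains why they are not seen on threefolds.

\begin{cor}\label{c:dim}
Let $r=1$, and suppose that a composite Cayley structure gives a nonzero term in {\rm(\ref{e:tri})}. Put $c_a=s-s_a$. Then no $c_a$ equals $1$, and
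$$\dim X\ge3\ell+c_1+c_2+c_3\ge4.$$
If $\dim X=4$, the term comes from Corollary~{\rm\ref{c:spec}(i)} for two faces of dimension $2$.
\end{cor}

\begin{proof}
The first claim is Lemma~\ref{l:one}. Every nonzero element of $K$ is positive on the interior generator ${\bf b}_1$, so a composite structure has $C\ne K^\vee$. Hence $\deg A_a\ge1$ for all $a$. A nonzero residue requires $\sum\deg A_a-1+\ell=d+1-s$, which gives $\dim X\ge s+\ell$. By (\ref{e:dim}), $s=2\ell+\sum c_a$. Each $P_j$ contributes $3$ to the bound, and each nonempty $Q_a$ at least $2$. So the value $4$ occurs only for $\ell=0$ and $(c_1,c_2,c_3)=(2,2,0)$, up to order.
\end{proof}

\begin{rem}\label{r:ex}
This last case does occur. Let $X$ be a general anticanonical hypersurface in $\pp={\mathbb F}_2\times{\mathbb F}_2\times{\mathbb P}^1$, where the Hirzebruch surface ${\mathbb F}_2$ has generators $(\pm1,1)$ and $(0,\pm1)$. For $a=1,2$, let $C_a$ be the cone over the edge from $(-1,1)$ to $(1,1)$ in the $a$-th factor. Let $y_a$ correspond to its midpoint, and let $u_a$ be the point of degree $1$ with component $(0,-1)$ in the $a$-th factor and $0$ in the others. Then $\gamma_a=\gamma_{C_a}(y_a,z^{u_a})$ lies in $H^1(X,\cT_X)$, and Corollary~\ref{c:spec}(i) gives
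$$\gamma_1\gamma_2=\pm\gamma_C(y_1y_2,z^u),\qquad u=u_1+u_2-\delta.$$
Here $W_{C^*}=z^u(\alpha_{-1}x^{-1}+\alpha_0+\alpha_1x)$, where $x$ is the coordinate on ${\mathbb P}^1$. One finds $\int_Cy_1^2y_2^2=4$ and $\res_C(z^{2u})=-2/(\alpha_0^2-4\alpha_{-1}\alpha_1)$. Therefore
$$\tr(\gamma_1^2\gamma_2^2)=-\frac{8}{\alpha_0^2-4\alpha_{-1}\alpha_1}\ne0.$$

So classes attached to different edges can have a nonzero product, and the vanishing in \cite[Theorem~7.3(iii)]{m1} needs an exception in dimension four. This can be confirmed without our formula. The two classes of \cite[Definition~4.1]{m1} have the same images in $H^1(X,\cT_\pp|_X)$ as generators of the two copies of $H^1({\mathbb F}_2,\cT)$. The product of these generators is nonzero in $H^2(\pp,\cT\boxtimes\cT\boxtimes\cO)$. It stays nonzero on $X$, because the kernel of the restriction is a quotient of $H^2(\pp,\Omega^1\boxtimes\Omega^1\boxtimes\Omega^1)=0$.
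\end{rem}

\end{document}
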